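\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PC}{\mathcal{P}}
\newcommand{\KP}{\mathbf{KP}}
\newcommand{\KPP}{\mathbf{KP}(\mathcal{P})}
\newcommand{\KPM}{\mathbf{KP}^{\mathcal{P}}}
\newcommand{\AC}{\mathbf{AC}}
\newcommand{\GAC}{\mathbf{AC}_{\mathit{global}}}
\newcommand{\ZZZ}{\mathbf{Z}}
\newcommand{\SSS}{\mathbf{S}}
\newcommand{\Dp}{\Delta_0^{\mathcal{P}}}
\newcommand{\Sp}{\Sigma^{\mathcal{P}}}
\newcommand{\Sop}{\Sigma_1^{\mathcal{P}}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\rk}{\mathrm{rank}}

\begin{document}

\title{Power Kripke-Platek set theory and global choice\\ without ordinal analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

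\begin{abstract}
Rathjen proved that adding the global axiom of choice, $\GAC$, to Power Kripke-Platek set theory, $\KPP$, yields a theory of the same strength with the same $\Pi^1_4$ theorems of analysis. His proof combines an ordinal analysis with a condensation argument for the constructible hierarchy along long well-orderings.

This paper gives a short proof that uses neither. Within $\KPP$, a fixed point argument produces arbitrarily tall models of Zermelo set theory with global choice. Since being a well-ordering is not a $\Sigma^1_1$ property, there is also a nonstandard $\omega$-model, and its standard part satisfies $\KPP+\GAC$. The same argument applies to Mathias' theory $\KPM$.
\\[2ex]
MSC Primary: 03F25, 03E30 \quad Secondary: 03C62, 03E25, 03F35
\end{abstract}

\section{Introduction}

Mathias \cite{mathias} discovered that $V=L$ adds consistency strength to Power Kripke-Platek set theory, and he asked whether the axiom of choice, $\AC$, does so too. Rathjen \cite{rathjen-AC} showed that even global choice does not:
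\begin{quote}
\emph{$\KPP+\GAC$ has the same proof-theoretic strength as $\KPP$, and every $\Pi^1_4$ sentence provable in the former is provable in the latter.}
\end{quote}
His argument has two parts. The first extends the ordinal analysis of \cite{rathjen-KPP}, with its infinitary calculus, collapsing functions and impredicative cut elimination, in order to trade Collection for iterations of the power set operation. The second removes choice by building a term model of $L(x)$ along a Hartogs well-ordering and applying condensation and Shoenfield absoluteness.

The proof below (Theorem \ref{main}) keeps this division of the problem and replaces both parts. The ordinal analysis gives way to two short lemmas on $\omega$-models, Lemmas \ref{standard} and \ref{overspill}. The term model gives way to Lemma \ref{closure}, in which definable sets are added one at a time inside a fixed $V_\lambda$ until none is missing. The resulting model need not satisfy Collection, and the models for different $\lambda$ need not cohere, so condensation is never called for. Beyond elementary set theory, only the three textbook results listed in Theorem \ref{tools} are used.

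Each step has well-known antecedents. The closest is H.~Friedman's construction of power admissible sets as standard parts of nonstandard models \cite{friedman}, which parallels Ville's truncation lemma for $\KP$ (see \cite[II.8]{barwise}). Such methods were taken further by Mathias \cite{mathias} and by McKenzie and Enayat \cite{ME}. Lemma \ref{standard} is the standard part argument carried out inside $\KPP$, with ``well-founded'' replaced by ``isomorphic to an ordinal''. Lemma \ref{overspill} adapts the method of pseudohierarchies \cite[\S V.4]{simpson}, which Probst \cite{probst} has applied to admissible set theories. Lemma \ref{closure} combines G\"odel's way of well-ordering definable sets with Zermelo's fixed point theorem.

Global choice is understood as in \cite{rathjen-AC}. Thus $\KPP+\GAC$ has an additional binary predicate $R$, which may occur in all axiom schemes, and the axioms
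\begin{equation}\label{choice}
\forall a\,\forall b\,\forall c\,[R(a,b)\wedge R(a,c)\to b=c],
\qquad
\forall a\,[a\ne\emptyset\to\exists b\in a\,R(a,b)].
\end{equation}

\section{The theory $\KPP$ and three classical results}

\begin{deff}
A formula is $\Dp$ if each of its quantifiers has one of the forms $\forall x\in a$, $\exists x\in a$, $\forall x\subseteq a$, $\exists x\subseteq a$. It is $\Sop$ if it has the form $\exists x\,\varphi$ with $\varphi$ in $\Dp$. The $\Sp$-formulae are generated from the $\Dp$-formulae by $\wedge$, $\vee$, the four bounded quantifiers, and $\exists x$.
\end{deff}

\begin{deff}
$\KPP$ consists of Extensionality, Pairing, Union, Infinity and Powerset, the schemes of Separation and Collection for $\Dp$-formulae, and Set Induction,
$$\forall a\,[\forall b\in a\,\varphi(b)\to\varphi(a)]\to\forall a\,\varphi(a),$$
for arbitrary $\varphi$.
\end{deff}

$\KPP$ proves $\Sigma$-Replacement \cite[I.4]{barwise} and allows definitions by $\Sop$-recursion \cite[6.26]{mathias}. Hence $\rk(a)$, $\alpha+\omega$ and $V_\alpha$ always exist. For a limit $\lambda>\omega$, the set $V_\lambda$ contains all subsets of its elements and satisfies Zermelo set theory without choice, $\ZZZ$. By working in a large enough $V_\lambda$ we may therefore use the ordinary mathematics of $\ZZZ$. In particular, set structures have satisfaction relations, and any two well-orderings are comparable. By $\Dp$-Separation, $(\omega,\PC(\omega))$ satisfies full second order arithmetic.

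We say that a linear ordering \emph{has an order type} if it is isomorphic to a von Neumann ordinal. In $\KPP$ one may not assume that every well-ordering has an order type.

\begin{thm}\label{tools}
The following hold provably in $\ZZZ$, and in $\KPP$.
\begin{itemize}
\item[(i)] \emph{(Zermelo; Bourbaki, Witt)} Let $P$ be a partially ordered set in which every chain has a least upper bound. Every $\pi:P\to P$ with $p\le\pi(p)$ for all $p$ has a fixed point.
\item[(ii)] \emph{(Lusin, Sierpi\'nski; Kleene)} The set of well-orderings of subsets of $\omega$ is not $\Sigma^1_1$.
\item[(iii)] \emph{(Kond\^o)} For each $\Pi^1_1$ formula $\psi(x,y,u)$ there is a $\Pi^1_1$ formula $\psi^*(x,y,u)$ such that $\psi^*\to\psi$ and $\exists u\,\psi\to\exists! u\,\psi^*$, where $x,y,u$ range over $\PC(\omega)$.
\end{itemize}
\end{thm}

For a proof of (i) without Choice or Replacement see \cite[Chapter 7]{moschovakis}. Statements (ii) and (iii) are already provable in the fragments $\mathbf{ACA}_0$ and $\Pi^1_1\text{-}\mathbf{CA}_0$ of second order arithmetic, respectively; see \cite[V.1.9 and \S VI.2]{simpson}.

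\section{Obtaining conservation from models of Zermelo set theory}

The definitions and lemmas of this section are made and proved in $\KPP$.

\begin{deff}
The theory $\SSS$ has the symbols $\in$, $R$ and a unary function symbol $\rho$. Its axioms are:
\begin{itemize}
\item[(a)] Extensionality, Foundation, Pairing, Union, Infinity, Powerset, and Separation for all formulae of its language;
\item[(b)] $\rho(a)$ is the least ordinal greater than $\rho(b)$ for all $b\in a$;
\item[(c)] for each ordinal $i$, $\{a\mid\rho(a)<i\}$ is a set;
\item[(d)] the choice axioms (\ref{choice}).
\end{itemize}
Models of $\SSS$ are always sets. An \emph{$\omega$-model} is one whose natural numbers have order type $\omega$. A \emph{natural model} is one of the form $(X,\in,\rk,R)$ with $X$ transitive and well-orderable.
\end{deff}

By the usual arguments, $\SSS$ proves that the ordinals are linearly ordered, that each nonempty definable class of ordinals has a least element, and that $\rho(i)=i$ for ordinals $i$. We write $(O^{\fA},<)$ for the ordinals of a model $\fA$.

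\begin{deff}
Let $\fA=(A,E,\rho,R)$ be a model of $\SSS$. For $i\in O^{\fA}$ let $|i|$ be the order type of $\{j\mid j<i\}$, if there is one. Put
$$I=\{i\in O^{\fA}\mid |i|\text{ exists}\},\qquad M=\{a\in A\mid\rho(a)\in I\}.$$
We call $M$, with the restrictions of $E$ and $R$, the \emph{standard part} of $\fA$.
\end{deff}

$I$ and $M$ are $\Sigma_1$ classes and need not be sets. Accordingly $M\models\varphi$ denotes the relativization of $\varphi$ to this class structure, and the next lemma is a scheme.

\begin{lem}\label{standard}
Let $\fA$ be an $\omega$-model of $\SSS$ such that $O^{\fA}$ has no order type. Then its standard part $M$ satisfies each axiom of $\KPP+\GAC$, and each $\Sp$-sentence true in $M$ is true in $\fA$.
\end{lem}

\begin{proof}
$I$ is an initial segment of $O^{\fA}$. If an initial segment $J\subseteq I$ is a set, then by $\Sigma$-Replacement so is the map $j\mapsto|j|$ on $J$, and this map is an isomorphism of $J$ onto an ordinal. It follows that $I\ne O^{\fA}$, and that $i\in I$ whenever all $j<i$ lie in $I$. We deduce that, for $a\in A$,
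\begin{equation}\label{closed}
a\in M\quad\text{iff}\quad b\in M\text{ for all }b\mathrel{E}a.
\end{equation}
From left to right this holds because $\rho(b)<\rho(a)$. For the converse, each $j<\rho(a)$ satisfies $j\le\rho(b)$ for some $b\mathrel{E}a$ by axiom (b). So all such $j$ lie in $I$, and hence $\rho(a)\in I$.

By (\ref{closed}), $M$ contains all elements and all subsets, in the sense of $\fA$, of each of its members. Therefore $\Dp$-formulae, including those containing $R$, are absolute between $M$ and $\fA$, and $\Sp$-formulae persist from $M$ to $\fA$. Extensionality and the axioms (\ref{choice}) are thus inherited from $\fA$. By (\ref{closed}) again, $M$ is closed under the pairs, unions, subsets and power sets formed in $\fA$. This gives Pairing, Union, $\Dp$-Separation and Powerset. Since $\fA$ is an $\omega$-model, $\omega^{\fA}\in M$, which gives Infinity.

For Collection, suppose $M\models\forall u\in a\,\exists v\,\varphi(u,v)$, where $\varphi$ is $\Dp$ and all parameters lie in $M$. Call $i\in O^{\fA}$ a \emph{bound} if
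$$\fA\models\forall u\in a\,\exists v\,[\rho(v)<i\wedge\varphi(u,v)].$$
Every element of $O^{\fA}\setminus I$ is a bound, so bounds exist. As the notion is definable in $\fA$, there is a least bound $i$. No $j<i$ is a bound, so every $j<i$ lies in $I$. By (\ref{closed}), the set $\{v\mid\rho(v)<i\}$ of $\fA$ belongs to $M$, and it contains the required witnesses.

For Set Induction, let $\varphi$ be any formula and suppose that $M$ satisfies $\forall a\,[\forall b\in a\,\varphi(b)\to\varphi(a)]$. If $b\mathrel{E}a$ and $a\in M$, then $|\rho(b)|<|\rho(a)|$. Hence
\begin{equation}\label{induction}
\forall a\in A\,\bigl[\,|\rho(a)|=\alpha\ \to\ M\models\varphi(a)\bigr]
\end{equation}
holds for all ordinals $\alpha$, by Set Induction in the background theory. Thus $M\models\forall a\,\varphi(a)$.
\end{proof}

\begin{lem}\label{overspill}
Let $\psi$ be a sentence. If every ordinal belongs to a natural model of $\SSS+\psi$, then $\SSS+\psi$ has an $\omega$-model $\fA$ such that $O^{\fA}$ has no order type.
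\end{lem}

\begin{proof}
Let $C$ be the set of $\omega$-models of $\SSS+\psi$ with domain $\omega$. It is a $\Sigma^1_1$ set: membership asserts the existence of a satisfaction relation that makes the recursive theory $\SSS+\psi$ true, and of an isomorphism between $\omega$ and the natural numbers of the model. We first note that
\begin{equation}\label{embed}
\text{every countable ordinal $\alpha$ embeds into $O^{\fA}$ for some $\fA\in C$.}
\end{equation}
Indeed, take a natural model of $\SSS+\psi$ containing $\alpha$. A well-ordering of it supplies Skolem functions. The Skolem hull of the subset $\alpha$ is a countably infinite $\omega$-model of $\SSS+\psi$, and so has a copy in $C$.

Suppose that $O^{\fA}$ has an order type for every $\fA\in C$. Since $C$ is a set, $\Sigma$-Replacement yields an ordinal $\gamma$ greater than all these order types. By (\ref{embed}), $\gamma$ is uncountable. Comparison with $\gamma$ now shows that every well-ordering of a subset of $\omega$ is isomorphic to a countable ordinal. Consequently a linear ordering $\prec$ of a subset of $\omega$ is a well-ordering if and only if
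$$\exists\fA\in C\ \exists f\ (f\text{ embeds $\prec$ into }O^{\fA}).$$
Here ``only if'' follows from (\ref{embed}), and ``if'' from our supposition. The displayed condition is $\Sigma^1_1$, contradicting Theorem \ref{tools}(ii).
\end{proof}

The next theorem does the work of the ordinal analysis.

\begin{thm}\label{tall}
Let $\sigma$ be a $\Sp$-sentence provable in $\KPP+\GAC$. Then $\KPP$ proves that there is an ordinal $\gamma$ such that $\sigma$ holds in every natural model of $\SSS$ containing $\gamma$.
\end{thm}

\begin{proof}
Argue in $\KPP$ and suppose there is no such $\gamma$. Lemma \ref{overspill} gives an $\omega$-model $\fA$ of $\SSS+\neg\sigma$ whose ordinals have no order type. By Lemma \ref{standard}, its standard part satisfies the finitely many axioms used in the given proof of $\sigma$, and hence satisfies $\sigma$. By the same lemma $\fA\models\sigma$, a contradiction.
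\end{proof}

In passing we recover \cite[Theorem 3.2]{rathjen-AC}.

\begin{cor}\label{overAC}
$\KPP+\GAC$ is conservative over $\KPP+\AC$ for $\Sp$-sentences not containing $R$.
\end{cor}

\begin{proof}
Let $\sigma$ be such a sentence provable in $\KPP+\GAC$, and argue in $\KPP+\AC$. Take $\gamma$ as in Theorem \ref{tall} and a limit $\lambda>\max(\gamma,\omega)$. Well-order $V_\lambda$ and let $R$ select least elements. This makes $V_\lambda$ a natural model of $\SSS$, so it satisfies $\sigma$. As $V_\lambda$ is transitive and closed under subsets, $\sigma$ is true.
\end{proof}

It remains to find natural models without assuming $\AC$.

\begin{lem}\label{closure}
Let $\gamma$ be an ordinal, $x\subseteq\omega$, and $F:\PC(\omega)\to\PC(\omega)$. There is a natural model $X$ of $\SSS$ such that $\gamma,x\in X$ and $X\cap\PC(\omega)$ is closed under $F$.
\end{lem}

\begin{proof}
Fix a limit $\lambda>\max(\gamma,\omega)$. The whole construction takes place in $V_{\lambda+\omega}$. Let $P$ be the set of pairs $(X,\lhd)$ such that $X$ is transitive, $\lambda\subseteq X\subseteq V_\lambda$, and $\lhd$ is a well-ordering of $X$ with $(\lambda,\in)$ as an initial segment. Order $P$ by end extension of the well-orderings. Then $(\lambda,\in)$ is the least element, and every nonempty chain has its union as least upper bound.

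With $p=(X,\lhd)$ we associate the structure $(X,\in,\rk,R)$, where $R(a,b)$ means that $b$ is the $\lhd$-least element of $a$. Form the following well-ordered list, in which repetitions are allowed:
\begin{itemize}
\item first $x$;
\item then the sets $F(y)$ for $y\in X\cap\PC(\omega)$, in the $\lhd$-order of the $y$;
\item then the subsets of $X$ of rank ${<}\lambda$ that are definable with parameters over this structure, ordered by the G\"odel number of the formula and then $\lhd$-lexicographically by the parameters.
\end{itemize}
Every entry is a subset of $X$ and an element of $V_\lambda$. If all entries belong to $X$, put $\pi(p)=p$. Otherwise obtain $\pi(p)\in P$ by adding the first missing entry to $X$ as a new $\lhd$-greatest element.

By Theorem \ref{tools}(i), $\pi$ has a fixed point $(X,\lhd)$. Then $X$ contains $\gamma$ and $x$, is closed under $F$, and contains each of its definable subsets of rank ${<}\lambda$. For $a,b\in X$ and $\alpha<\lambda$, these subsets include
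$$\{a,b\},\quad \textstyle\bigcup a,\quad \PC(a)\cap X,\quad \{u\in a\mid X\models\varphi(u)\},\quad V_\alpha\cap X,$$
because $\lambda$ is a limit. So $X$ satisfies Pairing, Union, Powerset, Separation and (c). Extensionality, Foundation, Infinity and (b) hold because $X$ is transitive and $\omega\in\lambda\subseteq X\subseteq V_\lambda$. Finally, (d) holds by the definition of $R$.
\end{proof}

\begin{thm}[Rathjen]\label{main}
Every $\Pi^1_4$ sentence provable in $\KPP+\GAC$ is provable in $\KPP$. The two theories have the same proof-theoretic strength.
\end{thm}

\begin{proof}
Suppose $\KPP+\GAC$ proves
$$\Phi\ =\ \forall x\,\exists y\,\forall u\,\exists v\ \theta(x,y,u,v),$$
where $\theta$ is arithmetical and $x,y,u,v$ range over subsets of $\omega$. In the language of set theory $\Phi$ is a $\Sp$-sentence, since after existential quantifiers for $\omega$, $+$ and $\cdot$ all its quantifiers are bounded.

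Argue in $\KPP$ and fix $x\subseteq\omega$. Apply Theorem \ref{tools}(iii) to $\forall v\,\neg\theta$. Let $F(y)$ be the unique $u$ with $\psi^*(x,y,u)$ if there is one, and $\emptyset$ otherwise. Then $F$ is a set by $\Dp$-Separation, and for all $y\subseteq\omega$,
\begin{equation}\label{counter}
\exists u\,\forall v\,\neg\theta(x,y,u,v)\ \to\ \forall v\,\neg\theta(x,y,F(y),v).
\end{equation}
Take $\gamma$ from Theorem \ref{tall} for $\Phi$, and then $X$ from Lemma \ref{closure}. We have $X\models\Phi$, so there is $y\in X$ with $X\models\forall u\,\exists v\,\theta(x,y,u,v)$. Since $F(y)\in X$ and $\theta$ is absolute, $\theta(x,y,F(y),v)$ is true for some $v$. By (\ref{counter}), $\forall u\,\exists v\,\theta(x,y,u,v)$ is true. As $x$ was arbitrary, $\Phi$ holds.

The new proof of $\Phi$ is obtained by relativizing the given one to $M$ and inserting instances of the arguments above. This transformation is primitive recursive, and its correctness is verifiable in primitive recursive arithmetic. So $\KPP+\GAC$ is proof-theoretically reducible to its subtheory $\KPP$. In particular the two theories are equiconsistent, and they prove the well-foundedness of the same recursive orderings.
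\end{proof}

\begin{rem}
Kond\^o's theorem serves only to define $F$. For equiconsistency, and for $\Pi^1_2$-conservativity, a constant $F$ suffices.
\end{rem}

\section{On the theory $\KPM$ and related results}

Mathias' theory $\KPM$ is $\KPP$ with Set Induction restricted to $\Sop$-formulae. In \cite[\S4]{rathjen-AC} the theory $\KPM+\AC$ is treated by a separate proof-theoretic method. Here no new method is needed.

\begin{thm}
Corollary \ref{overAC} and Theorem \ref{main} remain true with $\KPM$ in place of $\KPP$.
\end{thm}

\begin{proof}
The facts collected in Section 2 hold in $\KPM$, for which the recursion theorem \cite[6.26]{mathias} is proved. Apart from these facts, Section 3 uses induction on an unbounded formula only at (\ref{induction}). That step is now needed only for $\varphi(a)=\exists w\,\varphi_0(a,w)$ with $\varphi_0$ in $\Dp$. By absoluteness, (\ref{induction}) then says
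$$\forall a\in A\,\bigl[\,|\rho(a)|=\alpha\ \to\ \exists w\,(w\in M\wedge\fA\models\varphi_0(a,w))\bigr].$$
Take $\fA$ and its satisfaction relation as parameters. The conclusion of the implication is $\Sigma_1$. The premise says that some $f\subseteq A\times\alpha$ is an isomorphism from the predecessors of $\rho(a)$ onto $\alpha$, which is $\Dp$ in $A\times\alpha$. Introduce $A\times\alpha$ by an outer existential quantifier and apply Collection to the quantifier $\forall a\in A$. This shows that (\ref{induction}) is equivalent to a $\Sop$-formula, so the induction is available.
\end{proof}

Adding $\Pi_1^{\PC}$ Set Induction, as in \cite[Corollary 4.5]{rathjen-AC}, changes nothing, because that scheme is provable in $\KPM$ \cite[Corollary 3.3]{ME}.

Ordinal analysis gives quantitative information in addition to the conservation theorem, namely explicit bounds below the Bachmann-Howard ordinal on the iterations of power set needed for a given $\Sp$ theorem \cite[Theorem 3.3]{rathjen-AC}. Theorem \ref{tall} does not compute its ordinal $\gamma$. As the proof of Theorem \ref{main} shows, the existence of $\gamma$ is all that the elimination of choice requires.

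\end{document}
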